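# A short proof of the mod $p$ classification over an arbitrary coefficient field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henniart and Vignéras extended two classifications from algebraically closed fields to all fields of characteristic $p$: that of the irreducible admissible representations of a $p$-adic reductive group, and that of the simple modules over its pro-$p$ Iwahori Hecke algebra. We give a short proof of both results. It restricts scalars and splits an idempotent, and it uses no Galois theory, splitting fields or lattices of submodules.

## 1. Introduction

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive $F$-group. Let $k$ be a field of characteristic $p$. We treat two cases together.

* **Group case.** A *$G$-module over $k$* is a smooth $k$-representation of $G$. It is *admissible* if its invariants under each compact open subgroup are finite-dimensional.
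* **Hecke case.** A *$G$-module over $k$* is a right $k\otimes H(G)$-module, where $H(G)$ is the pro-$p$ Iwahori Hecke algebra over $\mathbb F_p$. *Admissible* means finite-dimensional. Every simple module is admissible, because $H(G)$ is a finite module over a finitely generated central subalgebra [V2].

A *supersingular triple* $(P,\sigma,Q)$ consists of a standard parabolic subgroup $P=MN$, a simple admissible supersingular $M$-module $\sigma$, and a parabolic subgroup $Q$ with $P\subset Q\subset P(\sigma)$. It determines a $G$-module $I(P,\sigma,Q)$. The definitions are recalled in §2.

**Theorem.** *Let $R$ be any field of characteristic $p$. In both cases the following hold over $R$.*

1. *For every supersingular triple, $I(P,\sigma,Q)$ is simple and admissible.*
2. *Its isomorphism class determines $P$, $Q$ and the isomorphism class of $\sigma$.*
3. *Every simple admissible $G$-module is isomorphic to $I(P,\sigma,Q)$ for some supersingular triple.*

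**Previous results.** Over an algebraically closed field, the group case is due to Abe, Henniart, Herzig and Vignéras [AHHV, Theorems 4 and 5], following Barthel–Livné, Herzig and Abe. Their notion of supersingularity agrees with the one used here by Ollivier–Vignéras [OV, §1.6]. The Hecke case over an algebraically closed field is due to Abe [A1]; the form above is [AHV, Corollary 4.30].

Henniart and Vignéras deduced the Theorem for arbitrary $R$ from these results [HV, Theorems 4 and 5]. Theirs is the only proof I know, and later work such as [HKV] relies on it. It rests on:

* a decomposition theorem for the scalar extension of a simple module, which splits the commutant, analyses the separable and inseparable parts of its centre, and matches simple modules with Galois orbits;
* two theorems on isomorphisms between lattices of submodules;
* a proof, by adjoint functors, that $\sigma$ descends to a subfield whenever $I(P,\sigma,Q)$ does;
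* in the Hecke case, the comparison of induction with coinduction, Abe's computation of adjoint functors [A2], and the absolute simplicity of Steinberg modules over a subalgebra.

**What is new.** The contribution of this paper is the proof. Like [HV], it starts from the algebraically closed case, but it needs none of the four items above. No result of [HV] is used.

The idea is as follows. Over an algebraic closure $C$ of $R$, a simple module that contains a simple $R$-submodule is semisimple over $R$. Simple modules over $R$ are therefore cut out by idempotents. The functor $\sigma\mapsto I(P,\sigma,Q)$ is fully faithful, so idempotents pass between $\sigma$ and $I(P,\sigma,Q)$.

This argument occupies §3, and it is the same for perfect and imperfect fields. Full faithfulness is proved directly in §§4–5. In the Hecke case, one short computation handles both parabolic induction and the Steinberg construction.

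## 2. Definitions and quoted results

Fix a maximal split torus $A$, with centralizer $Z$, normalizer $\mathcal N$ and Weyl group $W=\mathcal N/Z$. Fix a minimal parabolic subgroup $B=ZU$, with simple roots $\Delta$. A standard parabolic subgroup $P=MN$ corresponds to a subset $\Delta_P\subset\Delta$, and $\overline N$ denotes the opposite unipotent radical. Let $G_\alpha$ be the group generated by the root subgroups $U_{\pm\alpha}$.

Let $K$ be the parahoric subgroup of a special vertex in the apartment of $A$. Let $\mathcal I\subset K$ be the pro-$p$ Iwahori subgroup with $\mathcal I\cap U=K\cap U$. Write $T(g)\in H(G)$ for the characteristic function of $\mathcal Ig\mathcal I$. Define $T^M(m)\in H(M)$ in the same way, using $\mathcal I\cap M$. Unmarked tensor products are over $\mathbb F_p$.

A module over $H(M)$ is *supersingular* if certain central elements of $H(M)$, indexed by the proper standard Levi subgroups of $M$, act locally nilpotently [V3]. A smooth representation $\sigma$ of $M$ is supersingular if $\sigma^{\mathcal I\cap M}$ is. We use only that these central elements do not depend on the coefficient field.

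For an $M$-module $\sigma$, the set $\Delta_{P(\sigma)}$ consists of $\Delta_P$ and of those $\alpha\in\Delta$ such that:

* in the group case, $Z\cap G_\alpha$ acts trivially on $\sigma$;
* in the Hecke case, $\alpha\perp\Delta_P$ and $T^M(z)$ acts as the identity for all $z\in Z\cap G_\alpha$.

Now fix standard parabolic subgroups $P=MN\subset Q\subset P'=LN'$. The generalized Steinberg representation of $L$ over $\mathbb F_p$ is
$$S=C^\infty(Q\backslash P',\mathbb F_p)\Big/\sum_{Q\subsetneq Q_1\subset P'}C^\infty(Q_1\backslash P',\mathbb F_p).$$
We recall the construction of a functor $\Phi$ from the $M$-modules $\sigma$ with $P'\subset P(\sigma)$ to $G$-modules. By definition,
$$I(P,\sigma,Q)=\Phi(\sigma)\qquad\text{when }P'=P(\sigma).$$

### The group case

Let $J$ be the normal subgroup of $L$ generated by $N\cap L$.

**(G1)** [AHHV, II.5–II.7] We have $L=MJ$ and $\overline N\cap L\subset J$. If $P'\subset P(\sigma)$, then $\sigma$ extends uniquely to a smooth representation $e(\sigma)$ of $L$ that is trivial on $J$.

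**(G2)** [AHHV, II.4, II.5, II.8] The group $J$ is the image of a semisimple group $\tilde J$, and $S$ pulls back to a generalized Steinberg representation of $\tilde J$. Here $\tilde J$ is the product of those isotropic almost simple factors of the simply connected cover of the derived group of $L$ that do not map into $M$. The statement about $S$ holds because the spaces $Q_1\backslash P'$, for $Q\subset Q_1\subset P'$, are the corresponding flag varieties of $\tilde J$.

**(G3)** [GK], [Ly] Over an algebraically closed field of characteristic $p$, generalized Steinberg representations are irreducible and admissible.

Put $\Phi(\sigma)=\operatorname{Ind}_{P'}^G(e(\sigma)\otimes S)$. Smooth parabolic induction is exact. It commutes with direct sums because $P'\backslash G$ is compact.

### The Hecke case

For any standard $P=MN$, let $H^+(M)$ be the span of the $T^M(m)$ with $m(\mathcal I\cap N)m^{-1}\subset\mathcal I\cap N$. The next two facts are from [V5, Theorem 1.4 and §§3–4].

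**(H1)** $H^+(M)$ is a subalgebra of $H(M)$, and $\theta:T^M(m)\mapsto T(m)$ embeds it in $H(G)$. Let $a\in A$ be central in $M$, with $|\alpha(a)|<1$ for all roots $\alpha$ of $N$. Then $T^M(a)\in H^+(M)$ is central and invertible in $H(M)$, and $H(M)=H^+(M)[T^M(a)^{-1}]$.

**(H2)** Put $\operatorname{Ind}_P^G\sigma=\sigma\otimes_{H^+(M),\theta}H(G)$. Let $d$ run over the minimal-length representatives of $W_M\backslash W$, with lifts $n_d\in\mathcal N\cap K$ and $n_1=1$. Then $(v_d)\mapsto\sum_d v_d\otimes T(n_d)$ is a bijection $\bigoplus_d\sigma\to\operatorname{Ind}_P^G\sigma$.

The Steinberg construction is from [AHV, §§3–4], in particular Corollary 3.17 and Proposition 4.5 there. Assume $P'\subset P(\sigma)$, and let $M_Q$ be the Levi subgroup of $Q$.

**(H3)** The space $\sigma$ carries a functorial $H(M_Q)$-module structure $e_Q(\sigma)$. Each element $T^{M,*}(m)$ of the $*$-basis of $H(M)$ acts as the element $T^{M_Q,*}(m)$ of $H(M_Q)$ does. In particular, an $H(M_Q)$-linear map between two such modules is $H(M)$-linear.

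**(H4)** The space $\operatorname{St}(\sigma)=\sigma\otimes S^{\mathcal I\cap L}$ carries a functorial $H(L)$-module structure. There is an $H(L)$-linear surjection
$$\operatorname{Ind}_{Q\cap L}^{L}e_Q(\sigma)\longrightarrow\operatorname{St}(\sigma),\qquad v\otimes1\longmapsto v\otimes s_Q,$$
where $s_Q$ is the class of the characteristic function of $Q(\mathcal I\cap L)$.

Put $\Phi(\sigma)=\operatorname{Ind}_{P'}^G\operatorname{St}(\sigma)$. The space $S^{\mathcal I\cap L}$ is finite-dimensional and non-zero, by (G3) and because $\mathcal I\cap L$ is pro-$p$. So by (H2), as a vector space $\Phi(\sigma)$ is naturally $\sigma^r$ for a fixed $r\ge1$.

### Formal properties

Let $C$ be an algebraic closure of $R$, and write $X_C=C\otimes_RX$. Two properties follow at once from the definitions.

**(F1)** The source category of $\Phi$ is closed under subquotients and direct sums. The functor $\Phi$ is exact and commutes with direct sums. Its definition does not involve the coefficient field, so it commutes with restriction of scalars from $C$ to $R$. Consequently $\Phi(\sigma)_C\simeq\Phi(\sigma_C)$.

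**(F2)** Let $\sigma'$ be a non-zero $M$-module over $C$ which, over $R$, is a direct sum of copies of $\sigma$. Then $P(\sigma')=P(\sigma)$, and $\sigma'$ is supersingular if and only if $\sigma$ is.

The one further property we need is proved in §§4–5.

**Proposition.** *Over any field of characteristic $p$:*

(a) *$\Phi$ is fully faithful;*

(b) *if $\Phi(\sigma)$ is admissible, then so is $\sigma$.*

Part (a) has no finiteness hypothesis. This matters because we shall apply it to modules over $C$ regarded as modules over $R$.

## 3. Proof of the Theorem

**Lemma 1.** *Let $V$ be a simple admissible module over $R$. Then $V_C$ has finite length. Each of its composition factors is admissible over $C$ and is, over $R$, a direct sum of copies of $V$.*

*Proof.* Over $R$, the module $V_C$ is a direct sum of copies of $V$. Hence so is each of its subquotients, and every short exact sequence of subquotients splits over $R$. In the Hecke case $V_C$ is finite-dimensional, so we are done.

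In the group case, let $K_0$ be a compact open subgroup. By the splitting, $X\mapsto\dim_CX^{K_0}$ is additive on subquotients $X$ of $V_C$. It is therefore bounded by $\dim_RV^{K_0}$, which proves admissibility. Now choose $K_0$ with $V^{K_0}\neq0$. Then $X^{K_0}\ne0$ whenever $X\ne0$, so $V_C$ has length at most $\dim_RV^{K_0}$. ∎

Let $(P,\sigma,Q)$ be a supersingular triple over $R$, and take $P'=P(\sigma)$. Let $\sigma_1,\dots,\sigma_n$ be the composition factors of $\sigma_C$. By Lemma 1 and (F2), each $(P,\sigma_i,Q)$ is a supersingular triple over $C$ with $P(\sigma_i)=P'$. By (F1) and the Theorem over $C$:

> $(*)$ The module $\Phi(\sigma)_C$ has a composition series whose factors are the simple admissible modules $\Phi(\sigma_i)=I(P,\sigma_i,Q)$.

**Proof of 1.** By $(*)$, the module $\Phi(\sigma)$ is non-zero, admissible and of finite length. Let $\pi$ be a simple submodule. An $R$-linear embedding $\sigma\hookrightarrow\sigma_1$ gives inclusions $\pi\subset\Phi(\sigma)\subset\Phi(\sigma_1)$. Since $\Phi(\sigma_1)$ is simple over $C$, it equals $\sum_{c\in C}c\pi$, and so it is semisimple over $R$. Hence $\pi$ is a direct summand of $\Phi(\sigma)$. By Proposition (a), $\operatorname{End}\Phi(\sigma)=\operatorname{End}\sigma$. This is a division ring, so its only non-zero idempotent is $1$. Therefore $\pi=\Phi(\sigma)$.

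**Proof of 2.** Suppose $I(P,\sigma,Q)\simeq I(\tilde P,\tilde\sigma,\tilde Q)$ for two supersingular triples. By $(*)$ and the Jordan–Hölder theorem, $I(P,\sigma_1,Q)\simeq I(\tilde P,\tilde\sigma_j,\tilde Q)$ for some composition factor $\tilde\sigma_j$ of $\tilde\sigma_C$. The Theorem over $C$ gives $P=\tilde P$, $Q=\tilde Q$ and $\sigma_1\simeq\tilde\sigma_j$. Over $R$, this last module is both a sum of copies of $\sigma$ and a sum of copies of $\tilde\sigma$. Hence $\sigma\simeq\tilde\sigma$.

**Proof of 3.** Let $\pi$ be a simple admissible $G$-module over $R$. By Lemma 1 and the Theorem over $C$, a composition factor of $\pi_C$ has the form $I(P,\sigma',Q)=\Phi(\sigma')$, where $(P,\sigma',Q)$ is a supersingular triple over $C$ and $P'=P(\sigma')$.

Restrict scalars to $R$. By Lemma 1, $\pi$ is isomorphic to the image of an idempotent endomorphism of $\Phi(\sigma')$. By Proposition (a), that endomorphism is $\Phi(\varepsilon)$ for an idempotent $R$-linear endomorphism $\varepsilon$ of $\sigma'$. Put $\sigma=\varepsilon\sigma'$, so that $\Phi(\sigma)\simeq\pi$.

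Since $\Phi$ is exact and faithful, $\sigma$ is simple. By Proposition (b), it is admissible. Finally, $\sigma'=\sum_{c\in C}c\sigma$ is a direct sum of copies of $\sigma$. By (F2), $\sigma$ is supersingular and $P(\sigma)=P'$. Thus $\pi\simeq I(P,\sigma,Q)$. ∎

## 4. Proof of the Proposition in the group case

The following lemma is due to Vignéras [V]. We include a direct proof.

**Lemma 2.** *For any standard parabolic subgroup $P=MN$, the functor $\operatorname{Ind}_P^G$ is fully faithful.*

*Proof.* We first show that an open subgroup $N_0$ of $N$ fixes only the base point of $P\backslash G$. By the Bruhat decomposition, a fixed point has the form $Pwb$ with $w\in W$ and $b\in B$. Then $bN_0b^{-1}$ fixes $Pw$, and it meets every root subgroup of $N$ non-trivially. Since $P\cap\overline N=1$, the element $w$ sends no root of $N$ to a root of $\overline N$.

Let $x$ be a dominant cocharacter orthogonal to exactly the simple roots in $\Delta_P$. The roots of $N$ are those that are positive on $x$. So no root is positive on $x$ and negative on $w^{-1}x$. These two conjugate cocharacters therefore lie in a common closed Weyl chamber, and so they are equal. Hence $w\in W_M$ and $Pwb=P$.

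Evaluation at $1$ is a $P$-equivariant surjection $\operatorname{Ind}_P^G\sigma\to\sigma$. By Frobenius reciprocity, it suffices to show that an $N$-invariant linear map $\mu$ on $\operatorname{Ind}_P^G\sigma$ kills every $f$ with $f(1)=0$.

Let $K_0$ be an open pro-$p$ subgroup of $G$ fixing $f$, and put $N_0=K_0\cap N$. The support $Y\subset P\backslash G$ of $f$ is compact and $K_0$-stable, and it contains no fixed point of $N_0$. For $K_1$ open and normal in $K_0$, the set
$$\{y\in Y: yN_0\subset yK_1\}$$
is a union of $K_1$-orbits, hence closed. These sets decrease as $K_1$ shrinks, and their intersection is empty. So one of them is empty.

For that $K_1$, write $f=\sum_O 1_O f$, where $O$ runs over the finitely many $K_1$-orbits in $Y$. The pro-$p$ group $N_0$ permutes the summands and fixes none of them. Each $N_0$-orbit of summands thus has size divisible by $p$, and $\mu$ is constant on it. So $\mu(f)=0$. ∎

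**Proof of (a).** By Lemma 2, it remains to show that $\sigma\mapsto e(\sigma)\otimes S$ is fully faithful. It is clearly faithful. By (G2), (G3) and Schur's lemma, a $J$-endomorphism of $S$ becomes a scalar over $\overline{\mathbb F}_p$, so it is a scalar.

Fix $s_0\in S$ and a linear form $u$ on $S$ with $u(s_0)=1$. Given a homomorphism $\varphi:e(\sigma)\otimes S\to e(\tau)\otimes S$, define a linear map $h:\sigma\to\tau$ by
$$h(v)=(1\otimes u)\,\varphi(v\otimes s_0).$$
Let $v\in\sigma$, and let $\xi$ be an $\mathbb F_p$-linear form on $\tau$. Since $J$ acts trivially on $e(\sigma)$ and $e(\tau)$, the map $s\mapsto(\xi\otimes1)\varphi(v\otimes s)$ is a $J$-endomorphism of $S$. It is therefore a scalar, namely $\xi(h(v))$. Thus $\varphi=h\otimes1$, and $h$ is $M$-equivariant because $\varphi$ is.

**Proof of (b).** Let $K_M$ be a compact open subgroup of $M$. By (G1), the group $K_MJ$ contains $(\overline N\cap L)K_M(N\cap L)$, so it is open in $L$. Choose a compact open subgroup $K_0\subset G$ such that $K_0\cap P'$ fixes $s_0$ and lies in $K_MJN'$.

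For $v\in\sigma^{K_M}$, the vector $v\otimes s_0$ is fixed by $K_0\cap P'$. It is therefore the value at $1$ of a $K_0$-fixed function in $\Phi(\sigma)$ supported on $P'K_0$. Hence $\dim\sigma^{K_M}\le\dim\Phi(\sigma)^{K_0}$. ∎

## 5. Proof of the Proposition in the Hecke case

Part (b) is clear, since $\Phi(\sigma)\simeq\sigma^r$ as a vector space.

For (a) we use the defining relations of $H(G)$ [V1]. Let $\ell$ be the length function on $\mathcal N$ attached to the alcove of $\mathcal I$. For $n,n'\in\mathcal N$,
$$T(nn')=T(n)T(n')\quad\text{if }\ell(nn')=\ell(n)+\ell(n').$$
If $n_s\in\mathcal N\cap K$ lifts a simple reflection $s\in W$, then in characteristic $p$
$$T(n_s)^2=c_sT(n_s),$$
where $c_s$ is a linear combination of the $T(z)$ with $z\in Z\cap K$.

**Lemma 3.** *Let $P=MN$ be any standard parabolic subgroup, let $a$ be as in (H1), and put $t=T(a)$. For every $H(M)$-module $\sigma$,*
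$$(\operatorname{Ind}_P^G\sigma)\,t=\sigma\otimes1 .$$

*Proof.* Put $\mathcal A=\theta(H^+(M))$. The element $t$ is central in $\mathcal A$. Also $T(m)\in\mathcal A$ for $m\in M\cap K$, because such an $m$ normalizes $K\cap N=\mathcal I\cap N$.

We claim that $T(n_s)t\in t\mathcal A$ for every simple reflection $s=s_\alpha$. If $\alpha\in\Delta_P$, this holds because $T(n_s)\in\mathcal A$.

Suppose $\alpha\notin\Delta_P$, and take the special vertex as origin of the apartment. The alcove of $\mathcal I$ lies on the side $\alpha>0$ of the wall of $s$. The element $a$ moves the origin to a point where $\alpha$ has the value $-\operatorname{val}\alpha(a)<0$ (the conventions are those of [OV, §2.1]). So this wall separates the alcove from its translate by $a$, which means that $\ell(n_s^{-1}a)=\ell(a)-1$. Hence $t=T(n_s)T(n_s^{-1}a)$, and
$$T(n_s)\,t=c_s\,t=t\,c_s\in t\mathcal A .$$
This proves the claim.

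Thus $t\mathcal A$ is stable under left multiplication by each $T(n_s)$, and by $T(z)$ for $z\in Z\cap K$. Every $T(n_d)$ is a product of such elements, so $T(n_d)t\in\mathcal A$. Now (H2) gives $(\operatorname{Ind}_P^G\sigma)t\subset\sigma\otimes1$. Conversely, $v\otimes1=(vT^M(a)^{-1}\otimes1)\,t$. ∎

**Corollary.** *Let $X$ and $Y$ be quotients of $\operatorname{Ind}_P^G\sigma$ and $\operatorname{Ind}_P^G\tau$ into which $\sigma=\sigma\otimes1$ and $\tau=\tau\otimes1$ inject. Then every homomorphism $X\to Y$ restricts to an $H(M)$-linear map $\sigma\to\tau$, and it is determined by this restriction.*

*Proof.* By Lemma 3, $\sigma=Xt$ and $\tau=Yt$, so a homomorphism maps $\sigma$ into $\tau$. The restriction is $H^+(M)$-linear, hence $H(M)$-linear by (H1). It determines the homomorphism because $\sigma$ generates $X$. ∎

**Proof of (a).** By (H2), the Corollary applies to the induced modules themselves. So $\operatorname{Ind}_{P'}^G$ is fully faithful.

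Next apply the Corollary to $Q\cap L\subset L$ and the quotients in (H4). Its injectivity hypothesis holds: if $\sigma\ne0$, then $\sigma\otimes s_Q$ generates the non-zero module $\operatorname{St}(\sigma)$, so $s_Q\neq0$. Hence every homomorphism $\operatorname{St}(\sigma)\to\operatorname{St}(\tau)$ sends $v\otimes s_Q$ to $h(v)\otimes s_Q$ for a unique $H(M_Q)$-linear map $h$. By (H3), $h$ is $H(M)$-linear. The homomorphism agrees with $\operatorname{St}(h)$ on generators, so it equals $\operatorname{St}(h)$.

Thus $\operatorname{St}$ is fully faithful, and so is $\Phi=\operatorname{Ind}_{P'}^G\circ\operatorname{St}$. This completes the proof of the Proposition and of the Theorem. ∎

## Credits

The argument that a sum of translates of a simple submodule is semisimple is Clifford's. That the subquotients of $V_C$ are $V$-isotypic over $R$ is classical. Henniart and Vignéras use it for (F2) and for uniqueness, and the proof of part 2 follows theirs. The use of Schur's lemma for $e(\sigma)\otimes S$ is standard; compare [AHHV, II.8] and [HV].

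Full faithfulness of parabolic induction for Hecke modules is deduced in [HV] from [A2]. Dupré gives another proof for split groups [D, Proposition 2.5]. The idea of recovering the inducing module with a contracting Hecke operator, as in Lemma 3, comes from Emerton's ordinary parts [E].
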